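\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{array}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\title[105 families of Fano threefolds over an arbitrary field]
{105 families of Fano threefolds over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\ol}{\overline}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
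\renewcommand{\P}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that smooth Fano threefolds over any field, however small, form exactly 105 deformation families,
and we determine which Galois actions on their Picard groups occur.
In Picard rank at most six, every action allowed by monodromy occurs over every field,
and even over every connected noetherian semilocal ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the work of Iskovskikh, Shokurov, Mori and Mukai, smooth complex Fano threefolds fall into
105 deformation families \cite{IP99}, \cite{MM81}, \cite{MM85}.
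The same list classifies Fano threefolds in positive characteristic \cite{FanoIV}.
Recently Tanaka \cite{Tan26} showed that, over an algebraically closed field of characteristic $p>0$,
each entry of the list is a single non-empty irreducible family.

His existence proof takes general members of linear systems, and over a small finite field there may be no such members.
The Lang--Weil estimates only help over large fields, and Poonen's Bertini theorem \cite{Poo04} requires hypersurfaces of large degree.
Our first result removes every assumption on the base field, and provides one parameter space for all fields at once.

\begin{thm}\label{intro main}
Over any field, Fano threefolds form exactly 105 deformation families.
More precisely, for each of the 105 numbers $N$ there are a smooth quasi-projective $\Z$-scheme $U_N$
with geometrically integral fibres and a smooth projective morphism $\cX_N\to U_N$ such that, for every field $k$,
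\begin{itemize}
\item $U_N(k)\neq\emptyset$, and
\item the fibres over $U_N(k)$ are, up to $k$-isomorphism, exactly the Fano threefolds of No.\ $N$ over $k$.
\end{itemize}
\end{thm}

A Fano threefold $X$ over $k$ has a second discrete invariant, namely the action of the absolute Galois group $\Gal_k$ on $\Pic X_{\ol k}$.
This is a homomorphism $\varphi\colon\Gal_k\to W_N$, defined up to conjugation,
where $W_N$ is the monodromy group of the Picard lattices over $U_N$. We call it the {\em type} of $X$.
We will see that $W_N$ is the group $G_N$ of Table \ref{table groups}.

\begin{table}[ht]
\centering
\begin{tabular}{c|p{9.3cm}}
$G_N$ & $N$\\ \hline
$\Z/2$ & 2-6, 2-12, 2-21, 2-32, 3-3, 3-7, 3-9, 3-10, 3-17, 3-19, 3-20, 3-25, 3-31, 4-3, 4-4, 4-7, 4-8, 4-10, 4-12, 4-13, 5-2\\
$S_3$ & 3-1, 3-13, 3-27, 4-6, 5-1\\
$S_4$,\ \ $(\Z/2)^2$,\ \ $S_3\times\Z/2$,\ \ $S_5$ & 4-1, 4-2, 5-3, 6-1, respectively\\
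Weyl group of $D_5,E_6,E_7,E_8$ & 7-1, 8-1, 9-1, 10-1, respectively\\
trivial & the other 71 numbers
\end{tabular}
\medskip
\caption{The groups $G_N$.}\label{table groups}
\end{table}

\begin{thm}\label{intro type}
Let $k$ be a field, let $N$ be a number of Picard rank $\rho$, and let $\varphi\colon\Gal_k\to W_N$ be a continuous homomorphism.
\begin{enumerate}
\item If $\rho\leq 6$, then there is a Fano threefold of No.\ $N$ and type $\varphi$ over $k$.
\item If $\rho\geq7$, then there is one if and only if there is a del Pezzo surface of degree $11-\rho$ over $k$
with Galois action $\varphi$. This is always so if $k$ has at least $120$ elements.
\item The Fano threefolds of No.\ $N$ and type $\varphi$ over $k$ are exactly the fibres over the $k$-points of a smooth projective family
whose base is a smooth geometrically integral quasi-projective $k$-scheme.
\end{enumerate}
\end{thm}

Thus, over every finite field, exactly $150$ pairs of a number and a type occur with $\rho\le6$,
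one for each conjugacy class of each $G_N$.
The bound $\rho\le 6$ is sharp: as $\P^2(\F_2)$ does not contain five points in general position,
the trivial type is missing over $\F_2$ for each of the four remaining numbers.
For these numbers we claim nothing new. The possible Galois actions for del Pezzo surfaces over each finite field are determined in
\cite{BFL19}, \cite{Tre20}, \cite{LT20}, \cite{Kar26} and \cite{dP26}.
Together with those lists, Theorem \ref{intro type} decides for every field which types of Fano threefolds exist.

The existence statements are special cases of the following.

\begin{thm}\label{intro ring}
Let $R$ be a connected noetherian semilocal ring and let $N$ be a number of Picard rank $\rho$.
If $\rho\geq7$, assume that $R/\mathfrak m$ has at least $120$ elements for every maximal ideal $\mathfrak m$.
Then every continuous homomorphism $\pi_1(\Spec R)\to W_N$ is the type of a smooth projective family of Fano threefolds of No.\ $N$ over $R$.
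\end{thm}

For example, if $\rho\le 6$ and $\varphi\colon\Gal_\Q\to W_N$ is unramified at a finite set of primes,
then some Fano threefold of No.\ $N$ and type $\varphi$ has good reduction at all of them.
The theorem does not extend to $R=\Z$, over which $h^{1,2}$ has to vanish \cite{Fon93}.

\subsection{Earlier work}

We use the irreducibility and rigidity theorems of \cite{Tan26}, which depend in turn on \cite{KT25} and \cite{KT26}.
Our contribution is the existence over non-closed fields and over rings.
The groups $G_N$ are Matsuki's Weyl groups \cite{Mat95}, except for No.\ 2-2.
For $\rho\le5$, Sharma \cite{Sha25} realised them by automorphisms of complex Fano threefolds.
We need symmetric examples over every $\F_p$, and the simplest of ours agree with hers.
Ito, Kanemitsu, Takamatsu and Y.~Tanaka constructed threefolds of No.\ 1-15 and No.\ 1-10 over $\Z$ \cite{IKTT5}, \cite{IKTT12}, and we use both.
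They also used self-duality to find smooth linear sections of the spinor tenfold over $\Z$ of dimension at least five \cite{IKTT7}.

\subsection{Proofs of the main theorems}

In Section \ref{s families} we construct $U_N$ and bound $W_N$. We then reduce Theorem \ref{intro ring} to finding a
$G_N$-equivariant family over an open subset of $\A^n_\Z$ with enough points over finite fields.
Sections \ref{s blowup}--\ref{s prime} supply these families. All the smoothness checks are done by hand.

The hardest cases are the prime Fano threefolds of genus $7$ to $10$, treated in Section \ref{s prime}.
Following Mukai, we test the smoothness of a linear section on the dual variety.
Biduality can fail in characteristic $p$, so we first lift a hypothetical singular point to characteristic zero.
In genus $7$ we also need a non-tetragonal curve of genus $7$ over every $\F_p$, which we obtain as a cover of degree $7$ of an elliptic curve.
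Section \ref{s proof} concludes the proofs.

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item A {\em Fano threefold} over a field is a smooth projective geometrically connected threefold with ample anticanonical divisor.
A {\em family} is a smooth projective morphism whose fibres are Fano threefolds.
\item A {\em number} is one of the 105 labels in \cite[Section 7]{FanoIV}, which are those of Mori and Mukai.
The number and the Picard rank $\rho$ of a Fano threefold are taken over the algebraic closure.
\item When a prime $p$ is fixed, we put $\e_\ell:=1$ if $p=\ell$ and $\e_\ell:=0$ otherwise.
\item For a separable polynomial $f\in\F_p[T]$ of degree $n$, we write $A_f:=\F_p[\theta]=\F_p[T]/(f)$ and denote the roots of $f$ by $\theta_i$.
A variable $x\in A_f$ stands for $n$ coordinates over $\F_p$. Over $\ol\F_p$ we use the coordinates $x_1,\dots,x_n$ in which
multiplication is componentwise. For instance, $\Tr(\theta x^2)=\sum\theta_ix_i^2$.
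\item Smoothness is always checked at geometric points. We write $\partial_x$ for the partial derivative of the equation under discussion.
\end{enumerate}

\subsection{Known results}

\begin{thm}\label{t known}
The following hold.
\begin{enumerate}
\item {\rm (\cite{FanoI}, \cite{KT25})} On a Fano threefold $X$, we have $H^i(X,\Omega^j_X(A))=0$ for $A$ ample and $i+j>3$.
In particular, $H^{>0}(X,\MO_X)=0$ and $H^2(X,T_X)=0$. The geometric Picard group is free of finite rank.
\item {\rm (\cite[Section 3]{Tan26})} In a family over a connected noetherian scheme, the number is constant.
Specialisation identifies the geometric Picard groups and cones of curves, and it preserves the types of extremal rays,
$E_3$ and $E_4$ being regarded as one type.
A line bundle which is nef on one fibre defines a relative contraction, which commutes with base change and whose target is flat over the base.
\item {\rm (\cite[Theorem 1.1]{Tan26})} For each number $N$ and prime $p$, there is a family over an integral quasi-projective $\ol\F_p$-scheme
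whose closed fibres are exactly the Fano threefolds of No.\ $N$ over $\ol\F_p$.
\end{enumerate}
\end{thm}

By (1) and (2), the geometric Picard groups of a family form an \'etale local system. Its monodromy is finite, since it permutes the extremal rays.

\begin{lem}[{\cite[Subsection 4.3]{Tan26}, cf.\ \cite{MM85}}]\label{l criteria}
Let $Y$ be a smooth projective threefold and let $C\subset Y$ be a smooth closed subscheme of pure codimension $r\in\{2,3\}$.
Then $\Bl_CY$ is Fano in each of the following situations.
\begin{enumerate}
\item[(A)] $\cI_C\otimes L$ is globally generated and $-K_Y-(r-1)L$ is ample, for some line bundle $L$.
\item[(B)] $C$ is a curve on a smooth prime divisor $S$, and $-K_Y-S$ and $-K_Y|_S-C$ are ample.
\item[(C)] $Y=\P_T(\MO\oplus L)$ for a nef line bundle $L$ on a surface $T$, $C$ is a curve on the section with normal bundle $L$,
and $-K_T-L$ and $L-K_T-C$ are ample.
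\end{enumerate}
\end{lem}

\section{Families of Fano threefolds over $\Z$}\label{s families}

\subsection{Parameter spaces}

\begin{lem}\label{l bounded}
There is $m>0$ such that $-mK_X$ is very ample for every Fano threefold $X$ over every field.
\end{lem}

\begin{proof}
Call a class of varieties bounded if its members are geometric fibres of one projective morphism between schemes of finite type over $\Z$.
As smoothness and ampleness are open in flat families, it is enough to prove that Fano threefolds are bounded. We use induction on $\rho\le10$.

Suppose that $X$ is primitive. By \cite[Section 7]{FanoIV}, either $-K_X$ is very ample, of degree at most $64$, or $X$ is
a toric variety, a divisor in a toric variety, or a double cover $w^2+aw+b=0$ of a variety of one of these two kinds.
The fans and divisor classes involved belong to a finite list independent of the characteristic. So these $X$ are bounded.

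Otherwise $X=\Bl_CY$, where $Y$ is Fano and $C$ is a smooth curve of genus $g$. Put $e:=-K_Y\cdot C$.
The exceptional divisor has anticanonical degree $e-(2g-2)>0$. Hence
\[
64>(-K_Y)^3-(-K_X)^3=2e-(2g-2)>e.
\]
So $e$ and $g$ are bounded, and we conclude by the induction hypothesis and the relative Hilbert scheme of curves.
\end{proof}

Fix such an $m$. By Riemann--Roch, $h^0(X,-mK_X)=:n+1$ and the Hilbert polynomial depend only on the number $N$.
Let $U_N$ be the locus in the Hilbert scheme of $\P^n_\Z$ of Fano threefolds of No.\ $N$ embedded by the complete system $|-mK_X|$.
It is open by Theorem \ref{t known}(1),(2). Let $\cX_N\to U_N$ be the universal family.

\begin{prop}\label{p UN}
The scheme $U_N$ is smooth and quasi-projective over $\Z$, with geometrically integral fibres.
Every Fano threefold of No.\ $N$ over a field $k$ is the fibre over a point of $U_N(k)$.
\end{prop}

\begin{proof}
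The last assertion holds because $-mK_X$ is defined over $k$.
From $H^1(\MO_X(1))=H^2(\MO_X)=0$ and the Euler sequence we get $H^1(T_{\P^n}|_X)=0$.
Since $H^2(T_X)=0$, also $H^1(N_{X/\P^n})=0$. So $U_N$ is smooth over $\Z$.

Over the base of the family in Theorem \ref{t known}(3), take the bundle of bases of $H^0(-mK)$.
It is irreducible and surjects onto $U_N\otimes\ol\F_p$, which is therefore irreducible.
The number of geometric irreducible components of the generic fibre of $U_N$ equals that of almost all closed fibres, so it is one as well.
\end{proof}

\subsection{Monodromy}

In particular $U_N$ is connected. Fix a geometric point of $U_N$, let $L_N$ be the Picard lattice of its fibre,
and let $W_N\subset\operatorname{Aut}(L_N)$ be the image of $\pi_1(U_N)$.

\begin{dfn}
Let $X$ be a Fano threefold of No.\ $N$ over an algebraically closed field.
A {\em marking} of $X$ is an isomorphism $L_N\simeq\Pic X$ given by transport along an \'etale path in $U_N$.
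The set of markings does not depend on the embedding of $X$, because the universal family is constant along the orbit maps of the connected group $\PGL_{n+1}$.
Hence isomorphisms preserve markings.
For a family of No.\ $N$ over a connected noetherian scheme $S$, the markings form a $W_N$-torsor over $S$.
The corresponding conjugacy class of homomorphisms $\pi_1(S)\to W_N$ is the {\em type} of the family.
\end{dfn}

\begin{prop}\label{p upper}
We have $|W_N|\leq|G_N|$ for every $N$.
\end{prop}

\begin{proof}
The group $W_N$ acts faithfully on the set of extremal rays.
By Theorem \ref{t known}(2), it preserves their types and the numbers of those targets which are Fano threefolds.
These data are constant on $U_N$. They are listed in \cite[Section 7]{FanoIV} for $\rho\le3$, and over $\mathbb C$ in \cite{Mat95} for all $\rho$.

For $\rho=2$, the data distinguish the two rays unless $N$ is 2-6, 2-12, 2-21 or 2-32.
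Nos.\ 3-1, 3-13 and 3-27 have three rays.
Nos.\ 3-2 and 3-31 have three rays, exactly one of which gives a conic bundle, with base $\P^1\times\P^1$. So $|W_N|\le2$ for them.
For No.\ 3-2, the two induced del Pezzo fibrations have the different degrees $3$ and $6$. Hence $W_N$ fixes their classes and $K_X$, and is trivial.
For $\rho\geq6$, we have $X=\P^1\times S$, and $X\to S$ is the only extremal contraction of fibre type.
So $W_N$ embeds in the group of isometries of $\Pic S$ fixing $K_S$, which is $G_N$.

Suppose that exactly $r>0$ rays of type $E_1$ have a target $Y$ of No.\ $N'$.
The stabiliser of one of them defines a finite \'etale cover of $U_N$, over which a multiple of the pullback of $-K_Y$ contracts the family to one of No.\ $N'$.
As the stabiliser fixes the exceptional divisor, it embeds in $W_{N'}$. Thus $|W_N|\leq r|W_{N'}|$.
We apply this inductively to the following pairs $N\to N'$.
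\begin{center}
\begin{tabular}{c|p{12.6cm}}
$r$ & $N\to N'$\\ \hline
1 & 3-4 $\to$ 2-18;\quad 3-5, 3-21, 3-24, 3-26, 3-28 $\to$ 2-34;\quad 3-6, 3-11 $\to$ 2-25;\quad 3-8 $\to$ 2-24;\quad
3-12, 3-16 $\to$ 2-27;\quad 3-14, 3-22, 3-29 $\to$ 2-36;\quad 3-15, 3-18 $\to$ 2-29;\quad 3-23 $\to$ 2-31;\quad 3-30 $\to$ 2-33;\quad
4-3, 4-6, 4-8, 4-13 $\to$ 3-27;\quad 4-5 $\to$ 3-21;\quad 4-9 $\to$ 3-26;\quad 4-11 $\to$ 3-28\\ \hline
2 & 3-3, 3-7, 3-17 $\to$ 2-34;\quad 3-9 $\to$ 2-36;\quad 3-10 $\to$ 2-29;\quad 3-19 $\to$ 2-35;\quad 3-20 $\to$ 2-31;\quad 3-25 $\to$ 2-33;\quad
4-2 $\to$ 3-31;\quad 4-4 $\to$ 3-18;\quad 4-7 $\to$ 3-24;\quad 4-10 $\to$ 3-28;\quad 4-12 $\to$ 3-30;\quad 5-2 $\to$ 4-9\\ \hline
3, 4, 6 & 5-1 $\to$ 4-4;\quad 4-1 $\to$ 3-27;\quad 5-3 $\to$ 4-10, respectively
\end{tabular}
\end{center}
This gives the bound except for Nos.\ 4-3, 4-8 and 4-13.
There $W_N\subset S_3$ also preserves the tridegree $(1,1,d)$ of the centre, and $d\neq1$. So $|W_N|\le2$.
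\end{proof}

\subsection{An existence criterion}

\begin{dfn}
A {\em model} of No.\ $N$ consists of
\begin{itemize}
\item a linear action of $G_N$ on some $\A^n_\Z$, and a stable open subset $V$ which surjects onto $\Spec\Z$, and
\item a $G_N$-equivariant family of No.\ $N$ over $V$ with constant Picard lattice, on which $G_N$ acts faithfully.
\end{itemize}
The model is {\em soluble over $\F_q$} if for every $g\in G_N$ there is $v\in V(\ol\F_q)$ with $\Fr_q(v)=gv$.
It is {\em soluble} if this holds for all $q$.
\end{dfn}

\begin{prop}\label{p criterion}
Suppose that No.\ $N$ has a model. Then $G_N\simeq W_N$.
Let $R$ be a connected noetherian semilocal ring such that the model is soluble over every finite field $R/\mathfrak m$.
Then every continuous homomorphism $\pi_1(\Spec R)\to W_N$ is the type of a family of No.\ $N$ over $R$.
\end{prop}

\begin{proof}
Choose a marking of the constant lattice over $V$. Since isomorphisms preserve markings, $G_N$ embeds in $W_N$.
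The two groups are equal by Proposition \ref{p upper}.

Let $T$ be the $G_N$-torsor over $R$ given by the homomorphism, and twist $\A^n$, $V$ and the family by $T$.
Descent is effective because $-K$ is relatively ample.
We obtain a family over an open subset $V^T$ of a vector bundle over $R$, and its torsor of markings is the pullback of $T$.
The vector bundle is trivial because $R$ is semilocal.
The set $V^T(R/\mathfrak m)$ is non-empty for every maximal ideal $\mathfrak m$:
by solubility if $R/\mathfrak m$ is finite, and by density of rational points in affine space otherwise.
By the Chinese remainder theorem, there is an $R$-point of the vector bundle which sends every closed point into $V^T$.
It lies in $V^T(R)$, and we pull the family back along it.
\end{proof}

\begin{rem}\label{r recipe}
In Sections \ref{s blowup}--\ref{s prime}, the coordinates of $\A^n_\Z$ are the coefficients of the equations used in a construction.
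We let $V$ be the open subset over which the zero loci and blowup centres are smooth of the expected dimension and the resulting threefold is Fano.
Such zero loci and blowups commute with base change.
As $V$ is connected, the number can be read off from a complex fibre, using \cite{IP99}, \cite{MM81} or \cite{BFT22}.
The Picard lattice is automatically constant if $G_N=1$. In the other cases it is rationally spanned by hyperplane classes and exceptional divisors defined over $V$.

Except for No.\ 3-13, the group acts trivially on $\A^n$, and solubility means $V(\F_p)\neq\emptyset$ for all $p$.
So {\em we fix a prime $p$ and exhibit one instance of the construction over $\F_p$}.
When we require an equation to be invariant under permutations of variables, we use orbit sums of monomials as a basis,
so that every invariant equation over $\F_p$ is a point of $\A^n$.
\end{rem}

\section{Models via blowups}\label{s blowup}

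Let $V_5\subset\P^6_\Z$ be defined by the quadrics
\begin{equation}\label{e V5}
\begin{gathered}
a_0a_4-a_1a_3+a_2^2,\qquad a_0a_5-a_1a_4+a_2a_3,\qquad a_0a_6-a_2a_4+a_3^2,\\
a_1a_6-a_2a_5+a_3a_4,\qquad a_2a_6-a_3a_5+a_4^2.
\end{gathered}
\end{equation}
This is a family of No.\ 1-15, and every threefold of No.\ 1-15 over a finite field is a base change of it
\cite{IKTT5}, \cite[Subsection 2.2]{IKTT12}. The chart $a_0=1$ is the affine space
\begin{equation}\label{e chart}
(1:x:y:z:xz-y^2:x^2z-xy^2-yz:xyz-y^3-z^2).
\end{equation}

\subsection{Rational centres}

The first group of standard constructions needs no parameters.

\begin{prop}\label{p constant}
The following numbers have soluble models.
\begin{enumerate}
\item 1-15, 6-1, and the toric numbers 1-17, 2-33, \dots, 2-36, 3-25, \dots, 3-31, 4-9, \dots, 4-12, 5-2, 5-3.
\item 1-16, 2-20, 2-22, 2-24, 2-26, 2-27, 2-29, \dots, 2-32, 3-8, 3-10, 3-12, 3-15, 3-16, 3-19, 3-20, 3-23, 3-24, 4-7.
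\item 3-5, 3-21, 3-22, 4-3, 4-5, 4-6, 4-8, 4-13.
\item 3-18, 4-4, 5-1.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For No.\ 6-1, take $\P^1\times\ol M_{0,5}$ with its $S_5$-action. Toric varieties are defined over $\Z$, and the groups act as follows.
For 3-25, exchange the two lines blown up in $\P^3$. For 3-27 and 3-31, permute the factors of $(\P^1)^3$ and of the base $(\P^1)^2$.
For 4-10 and 5-3, use the symmetries of the fans of the del Pezzo surfaces of degree $7$ and $6$.
Nos.\ 4-12 and 5-2 arise from Nos.\ 2-33 and 3-25 by blowing up the exceptional fibres over the two coordinate points of one line, and we exchange these points.

(2) The following threefolds are smooth over $\Z$, of Nos.\ 1-16, 2-32 and 2-24:
\begin{gather*}
Q=\{w^2+x_0y_0+x_1y_1=0\}\subset\P^4,\qquad \Fl=\{x_0y_0+x_1y_1+x_2y_2=0\}\subset\P^2\times\P^2,\\
Z=\{x_0(y_0^2+y_1y_2)+x_1y_1^2+x_2y_2^2=0\}\subset\P^2\times\P^2.
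\end{gather*}
Let $\Gamma_2,\Gamma_3\subset\P^3$ be the curves $(1:t:t^2:0)$ and $(1:t:t^2:t^3)$, and let $V_7$ be the blowup of $\P^3$ at $(1:0:0:0)$.
On $Q$ take the conics $C_i=\{x_i=y_i=0\}$ and the lines
\[
\ell_x=\{w=x_0=x_1=0\},\quad \ell_y=\{w=y_0=y_1=0\},\quad \ell=\{w=x_0-x_1=y_0+y_1=0\}.
\]
In $\P^2\times\P^2$ put $F_x=\{x_1=x_2=0\}$ and $F_y=\{y_1=y_2=0\}$.
Lemma \ref{l criteria}(A) applies to the following centres, since the ideal of a disjoint union is the product of the ideals.
\begin{center}
\begin{tabular}{c|c|l}
$Y$ & $L$ & centre (number)\\ \hline
$\P^3$ & $\MO(3)$ & $\Gamma_3$ (2-27),\ \ $\Gamma_2$ (2-30),\ \ $\Gamma_3\amalg\{(0:*:*:0)\}$ (3-12)\\
$V_7$ & $-\frac12K$ & the proper transforms of $\Gamma_3$ (3-16) and $\Gamma_2$ (3-23)\\
$Q$ & $\MO(2)$ & $C_0$ (2-29),\ \ $\ell_x$ (2-31),\ \ $C_0\amalg C_1$ (3-10),\ \ $C_0\amalg\ell$ (3-15),\ \ $\ell_x\amalg\ell_y$ (3-20)\\
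$Q$ & $\MO(1)$ & the two points $w=x_1=y_1=0$ (3-19)\\
$\Fl$ & $\MO(1,1)$ & $\Fl\cap F_x$ (3-24),\ \ $\Fl\cap(F_x\cup F_y)$ (4-7)\\
$Z$ & $\MO(1,0)$ & $Z\cap F_x$ (3-8)\\
$V_5$ & $\MO(1)$ & the $x$-axis (2-26), $z$-axis (2-22) and $y$-axis (2-20) of \eqref{e chart}
\end{tabular}
\end{center}
In the last row, the closures of the axes are a line, a conic and a twisted cubic, and \eqref{e V5} shows that each is the intersection of $V_5$ with its span.
The involution exchanges the indices $0,1$ for 3-10, and the letters $x,y$ for 2-32, 3-19, 3-20 and 4-7.

(3) In $\P^1\times\P^2$, blow up the curve $(t^5,(1:t:t^2))$, $(t^2,(1:t:0))$ or $(1,(1:t:t^2))$ to get 3-5, 3-21 or 3-22.
Lemma \ref{l criteria}(B) applies with $S$ the product of $\P^1$ and the image of the curve in $\P^2$.
In $(\P^1)^3$, blow up the curve $(t,t,t^d)$ with $d=0,1,2,3$ to get 4-8, 4-6, 4-3, 4-13.
Here (B) applies with $S$ the product of the diagonal and $\P^1$, and the group permutes the factors.
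For 4-5, apply (C) with $T=\P^1\times\P^1$, $L=\MO(1,1)$ and the curve $(t,t^2)$.

(4) Take $Y=\{xy+yz+zx+uv=0\}\subset\P^4$ and the conic $C=\{u=v=0\}$.
Let $P$ consist of one, two or three of the coordinate points on $C$. The group permutes these points by permuting $x,y,z$.
Let $X$ be the blowup of $\Bl_CY$ along the fibres over $P$.
This is the blowup of $\cI_C\cI_P$, so it is a closed subscheme of $\P^1\times\Bl_PY$.
The divisor $-K_X$ is the sum of $\MO_{\P^1}(1)$ and the class of quadrics through $P$.
On $\Bl_P\P^4$, this class is globally generated and contracts only the lines joining two points of $P$.
These lines do not lie on $Y$, so $-K_X$ is ample.
\end{proof}

\subsection{Centres of genus one and two}

The curve
\begin{equation}\label{e elliptic}
E\colon\ y^2+\e xy+y=x^3
\end{equation}
has discriminant $\e^3-27$. So it is an elliptic curve over $\F_p$ for $\e=\e_3$.

\begin{prop}\label{p curves}
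Nos.\ 2-13, 2-14, 2-17, 2-19, 2-23, 2-25, 2-28, 3-6, 3-11 and 3-14 have soluble models.
\end{prop}

\begin{proof}
Except in the last case, the only parameter is $\e$. Unless stated otherwise, the blowups are Fano by Lemma \ref{l criteria}(A).

\underline{2-28, 3-14}: Blow up the plane cubic $E$ in $\P^3$, or apply (C) to $E\subset\P^2$ and $L=\MO(1)$.

\underline{2-25, 3-6, 3-11, 2-23}: Embed $E$ in $\P^3$ by $(z_0:\dots:z_3)=(1:x:x^2:y)$.
It is an intersection of two quadrics, it misses the line $z_0=z_2=0$, and it contains $(1:0:0:0)$.
Blow up $E$, the union of $E$ and the line, or the proper transform of $E$ on $V_7$.
For 2-23, regard $E$ as a curve in the hyperplane section $z_4=0$ of the smooth quadric $z_0z_2-z_1^2+z_3z_4=0$.

\underline{2-14}: Embed $E$ by $(1:0:-x:y:-x^2:xy:x^3-y^2)$, that is, by the complete system $|5O|$.
By \eqref{e chart}, the image lies in $V_5\cap\{a_1=a_6-a_3-\e a_5=0\}$.
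This is a complete intersection curve of degree $5$, so it equals $E$.

\underline{2-17}: The same elliptic quintic, which is thus cut out by quadrics, can be written as $(z_0:\dots:z_4)=(1:x:x^2:y:xy)$.
It lies on the smooth quadric
\[
z_3^2+z_0(z_3+z_4)-z_1(z_2+(1-\e)z_3)=0.
\]

\underline{2-19, 2-13}: Consider the curve $y^2+(x^3+\e_5)y+x=0$. It has geometric genus $2$.
Indeed, for $p=2$ it is birational to $u^2+u=x^{-5}$. For odd $p$, the polynomial $h=(x^3+\e_5)^2-4x$ is separable:
it equals $x(x^5-4)$ if $p\ne5$, and $h-xh'=x^3+1$ is prime to $h$ if $p=5$.
The closure of the curve in $\P^1\times\P^1\subset\P^3$ has bidegree $(3,2)$ and arithmetic genus $2$, so it is smooth. This gives 2-19 by (B).
On the smooth model, let $P$ and $P'$ be the poles of $x$, where $P$ is the pole of $y$, of order $3$.
Then $1,x,x^2,y,xy$ is a basis of $H^0(4P+2P')$, and embeds the curve with degree $6$ in the cubic scroll $\{(1:x:x^2:y:xy)\}\subset\P^4$.
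The image lies on the smooth quadric $z_3^2+z_2z_4+z_0(z_1+\e_5z_3)=0$, so by degree it is the intersection of the scroll with this quadric.
This gives 2-13, with the quadric as the parameter.
\end{proof}

\section{Complete intersections and double covers}\label{s CI}

All the groups $G_N$ in this section are trivial.

\subsection{Hypersurfaces}

The next lemma is a variant of Gabber's smooth hypersurfaces \cite[Section 11.4]{KS99}.

\begin{lem}\label{l chain}
Let $f=(u_0^{a_0}+u_0u_1^{a_1}+\dots+u_{r-1}u_r^{a_r})+\sum_jv_j^{b_j}$, where all $a_i,b_j\geq2$, $p\mid a_0$ and $p\nmid b_j$.
Either summand may be absent. Then $f=df=0$ only at the origin.
\end{lem}

\begin{proof}
The $\partial_{v_j}$ give $v_j=0$. Then $\partial_{u_0},\dots,\partial_{u_{r-1}}$ give $u_1=0,\dots,u_r=0$ in turn, and $f=0$ gives $u_0=0$.
\end{proof}

\begin{prop}\label{p hypersurface}
Nos.\ 1-1, 1-2, 1-11, 1-12, 1-13, 2-1, 2-3, 2-5 and 2-11 have soluble models.
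Del Pezzo surfaces of degree $1$, $2$, $3$ and $4$ exist over $\F_p$.
\end{prop}

\begin{proof}
The first five numbers are weighted hypersurfaces. We take the Fermat equation if $p$ does not divide the degree, and otherwise the one below.
\[
\begin{array}{c|c|c|l}
\text{No.}&\text{weights}&p&\text{equation}\\ \hline
\text{1-1}&(1,1,1,1,3)&2&w^2+wx_0^3+x_0x_1^5+x_1x_2^5+x_2x_3^5\\
&&3&w^2+x_0^6+x_0x_1^5+x_1x_2^5+x_2x_3^5\\
\text{1-2}&(1,1,1,1,1)&2&x_0^4+x_0x_1^3+x_1x_2^3+x_2x_3^3+x_3x_4^3\\
\text{1-11}&(1,1,1,2,3)&2&y^3+w^2+wx_0^3+x_0x_1^5+x_1x_2^5\\
&&3&w^2+y^3+yx_0^4+x_0x_1^5+x_1x_2^5\\
\text{1-12}&(1,1,1,1,2)&2&w^2+wx_0^2+x_0x_1^3+x_1x_2^3+x_2x_3^3\\
\text{1-13}&(1,1,1,1,1)&3&x_0^3+x_0x_1^2+x_1x_2^2+x_2x_3^2+x_3x_4^2
\end{array}
\]
These hypersurfaces miss the singular points of the ambient space, and they are smooth by Lemma \ref{l chain}.
The lemma still applies when the last one or two of the $x_i$ are set to zero.
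For 1-11, 1-12 and 1-13 this gives del Pezzo surfaces of degree $1,2,3$, and smooth curves whose blowups are of Nos.\ 2-1, 2-3, 2-5 by (A).
The Fermat cubic contains the line $x_0+x_1=x_2+x_3=x_4=0$, and the other cubic contains $x_0=x_1=x_3=0$.
This gives 2-11, the parameter being a cubic form vanishing on a fixed line.
For a del Pezzo surface of degree $4$, blow up $\P^2$ at a closed point of degree $5$ on a smooth conic.
\end{proof}

\subsection{Intersections of quadrics and cubics}

If $p\nmid m$, $c<\deg f$ and $a\in A_f^\times$, then the equations
\begin{equation}\label{e diagonal}
\Tr(a\theta^jx^m)=0\qquad(0\leq j<c)
\end{equation}
define a smooth complete intersection. Indeed, by Vandermonde's determinant, a non-zero solution has more than $c$ non-zero coordinates $x_i$,
and the Jacobian matrix then has rank $c$.

\begin{prop}\label{p quadrics}
Nos.\ 1-4, 1-14, 2-7, 2-9, 2-10 and 2-16 have soluble models.
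\end{prop}

\begin{proof}
\underline{1-14, 2-10, 2-16}: Let $x,y\in A_f$ and $q:=\Tr(xy)$. Put
\[
\begin{array}{lll}
f=(T^2+1)(T-1),& q':=\Tr(x^2+\theta y^2)&(p\neq2),\\[2pt]
f=(T^2+T+1)T,& q':=\Tr(\theta xy+y^2)+\sum_{i<j}x_ix_j&(p=2).
\end{array}
\]
We claim that $q=q'=0$ is smooth in $\P^5$, and also in the $\P^3$ given by the quadratic factor of $f$.
For odd $p$, the discriminant $\prod(\lambda^2-4\theta_i)$ of the pencil is separable.
Let $p=2$ and suppose that $dq'=\lambda\,dq$ at a point of the intersection. Then
\[
(\theta_j+\lambda)x_j=0,\qquad(\theta_j+\lambda)y_j=\textstyle\sum_{i\neq j}x_i\qquad\text{for all }j.
\]
If $x=0$, then exactly one $y_j$ is non-zero, and $q'\neq0$.
Otherwise we may assume that $x$ is the $i$-th unit vector and $\lambda=\theta_i$.
Then $q=0$ gives $y_i=0$, and $q'=\sum_{j\neq i}(\theta_i+\theta_j)^{-2}$.
This is a sum of one or two distinct non-zero terms, so it is non-zero. The claim follows.

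The plane $y=0$ lies on $q=0$, and $q'$ cuts out a smooth conic in it.
Blowing up the section by $\P^3$, or this conic, gives 2-10 or 2-16 by (A).
For 2-16 the parameters are a quadric containing a fixed plane and an arbitrary quadric.

\underline{1-4, 2-7}: For $n=2,3$, we find a smooth complete intersection $q_0=q_1=q_2=0$ in $\P^{2n}$.
For $n=2$ it will have an $\F_p$-point, and $q_0$ will be smooth. This gives 1-4, and 2-7 by (A).

For odd $p$, use \eqref{e diagonal} with $\deg f=2n+1$, $m=2$ and $a=1/f'(\theta)$. The point $x=1$ is a solution by Euler's formula for $\Tr(\theta^j/f'(\theta))$.
For $p=2$, take coordinates $x_0,\dots,x_n,y_0,\dots,y_{n-1}$, put $x_i:=0$ for $i>n$, and set
\[
q_j:=\sum_iy_ix_{i+j}+l_j^2,\qquad(l_0,l_1,l_2):=(x_n+y_{n-1},\,x_0,\,x_1).
\]
Suppose that $\sum t_j\,dq_j=0$ with $t\ne0$ at a common zero. The derivatives in $x$ say that
$(t_0+t_1T+t_2T^2)\sum y_iT^i\equiv0 \bmod T^{n+1}$. Those in $y$ say that $\sum_jt_jx_{i+j}=0$ for $i<n$.
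If $y\neq0$, then $t_0=t_1=0$, only $y_{n-1}$ is non-zero among the $y_i$, and $x_2=\dots=x_n=0$.
Now $q_2=q_1=0$ gives $x_1=x_0=0$, and $q_0=y_{n-1}^2\neq0$.
If $y=0$, then $x_0=x_1=x_n=0$. So $n=3$ and $x_2\neq0$, which forces $t=0$.
Thus the intersection is smooth. For $n=2$, the form $q_0$ is smooth, and the $y_0$-coordinate point is a solution.

\underline{2-9}: Move the rational point of the above curve $C\subset\P^4$ to $(1:0:0:0:0)$, and write $q_j=u\,a_j(z)+b_j(z)$ with $z\in\P^3$.
Consider $\sum t_ja_j=\sum t_jb_j=0$ in $\P^3_z\times\P^2_t$.
At a singular point, some combination $\alpha\,d(\sum t_ja_j)+\beta\,d(\sum t_jb_j)$ vanishes.
The $a_j$ are linearly independent because $C$ is smooth, so we may take $\beta=1$.
Then $(\alpha:z)$ is a point of $C$ at which $\sum t_jq_j$ is singular, which is impossible.
So this complete intersection of bidegrees $(1,1)$ and $(2,1)$ is smooth. It is of No.\ 2-9.
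\end{proof}

\begin{prop}\label{p cubics}
Nos.\ 1-3, 2-4 and 2-15 have soluble models.
\end{prop}

\begin{proof}
\underline{2-15, 2-4}: By (A), we need smooth complete intersections of types $(2,3)$ and $(3,3)$ in $\P^3$.
For the first, take the canonical model of a trigonal curve of genus $4$: use $y^3=f(x)$ with $f$ separable of degree $5$ if $p\neq3$,
and $y^3-y=x^5$ if $p=3$.
For the second, use \eqref{e diagonal} if $p\neq3$. If $p=3$, take $y^2z=x^3-xz^2$ and $w^3-z^2w=xy^2$.
Where $z\neq0$, the Jacobian minor in $x,w$ is non-zero.
The only point with $z=0$ has $x=w=0$, and there the two differentials are non-zero multiples of $dz$ and $dx$.

\underline{1-3}: Let $p\neq3$. Consider $q=\sum_{i=1}^3x_iy_i$ and $F=\sum_{i=1}^3(x_i^3+\theta_i^{-1}y_i^3)$.
Here all $\theta_i=1$ if $p\geq5$, while for $p=2$ we work in $A_f$ with $f=T^3+T^2+1$.
In both cases no non-empty subsum of $\theta_1+\theta_2+\theta_3$ vanishes.
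At a singular point of $q=F=0$, we may rescale so that $dF=3\,dq$.
Then $y_i=x_i^2$ and $x_i^4=\theta_ix_i$, so $x_iy_i$ is $\theta_i$ whenever $x_i\ne0$. Hence $q\neq0$, a contradiction.

Let $p=3$. Take
\[
z^2=z_{00}z_{11}-z_{01}z_{10},\qquad w^3-z^2w+zz_{00}z_{11}+b(z_{ij})=0,
\]
where $b$ is a cubic form whose value at $z_{ij}=s_it_j$ is
$s_0^2s_1t_0^3+s_0s_1^2t_1^3+s_1^3t_0^2t_1+s_0^3t_0t_1^2$.
The vertex of the quadric is not a solution. At a singular point, $\partial_w$ gives $z=0$, so $z_{ij}=s_it_j$.
Then $\partial_z$ gives $s_0s_1t_0t_1=0$, and the derivatives in $s$ and $t$ give
$s_0t_0^3=s_1t_1^3$ and $s_1^3t_0=s_0^3t_1$.
These three equations have no common solution in $\P^1\times\P^1$.
\end{proof}

\subsection{Conic and quadric bundles}

\begin{prop}\label{p conic}
Nos.\ 2-2, 2-8, 2-18, 3-2 and 3-4 have soluble models.
\end{prop}

\begin{proof}
\underline{2-2, 2-8, 2-18}: Let $(m,n)=(2,2)$, $(2,1)$, $(1,1)$, respectively.
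On $\P_{\P^2}(\MO(m)\oplus\MO(n))$, let $\xi$ be the tautological class and let $s,t$ be the fibre coordinates, of classes $\xi-mH$ and $\xi-nH$.
We need a smooth double cover $w^2+aw+b=0$, where $a$ and $b$ are sections of $\xi$ and $2\xi$.

For odd $p$, take $w^2=s^2F+t^2G$, where $F$ and $G$ define smooth plane curves of degrees $2m$ and $2n$ which meet transversally.
It is smooth, because a singular point would satisfy $sF=tG=s^2dF+t^2dG=0$.
If $m=n$, take $F=\Tr(x^{2m})$ and $G=\Tr(\theta x^{2m})$ with $f=(T^2+1)(T-1)$.
Otherwise take $G=xz+y^2$ and $F=x^4+y^4+cz^4$ with $c\neq0,1/4$.
On the conic $(1:u:-u^2)$, this $F$ restricts to the separable polynomial $1+u^4+cu^8$.

For $p=2$, take
\[
w^2+sx^mw+s^2xz^{2m-1}+sty^{m+n}+t^2G=0,
\]
where $G=x^2+yz$ if $n=1$ and $G=x^4+xy^3+yz^3$ if $n=2$. Consider a singular point.
If $s\neq0$, then $\partial_w$ and $\partial_t$ give $x=y=0$, the equation gives $w=0$, and $\partial_x$ gives $z=0$.
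If $s=0$, then $dG=0$ gives $y=z=0$, $\partial_s$ gives $w=0$, and the equation gives $x=0$. Both cases are absurd.

\underline{3-4}: By (A), it suffices to find a smooth fibre of the threefold of No.\ 2-18 over a point of $\P^2(\F_p)$; the coordinates of the point are further parameters.
For odd $p$, the fibre over the idempotent of the factor $T-1$ is $w^2=s^2+t^2$. For $p=2$, the fibre over $(0:1:0)$ is $w^2=st$.

\underline{3-2}: We use the construction of \cite[Subsection 6.2]{Tan26}.
On $\P_{\P^1}(\MO(1)^{2}\oplus\MO^{2})$, let $H$ be the class of the base coordinates $s_0,s_1$.
Let the fibre coordinates be $x,y$, of class $\xi-H$, and $\mu,\nu$, of class $\xi$.
We need a smooth $Y\in|2\xi+H|$ such that $C=Y\cap\{x=y=0\}$ is a smooth irreducible curve.
Then $Y$ contains none of the curves contracted by $\xi$, which lie in $x=y=0$ and have constant $(\mu:\nu)$.
So $-K_Y-(\xi-H)=\xi|_Y$ is ample, and $\Bl_CY$ is Fano by (A).

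For odd $p$, take $s_0\mu^2+s_1\nu^2+ax^2+by^2=0$, where $a,b$ are non-proportional irreducible binary cubics.
It is smooth because $s_0s_1ab$ is separable. For $p=2$, take
\[
(s_0\mu^2+s_1^2\mu x+s_0^2s_1x^2)+(s_1\nu^2+s_0^2\nu y+s_0s_1^2y^2)=0.
\]
At a singular point, $s_1\mu=s_1x=s_0\nu=s_0y=0$. By symmetry we may assume $s_1=\nu=y=0$.
Then the equation gives $\mu=0$ and $\partial_{s_1}$ gives $x=0$, which is absurd.
In both cases $C$ is the graph $s_0\mu^2+s_1\nu^2=0$.
\end{proof}

\section{Models with symmetry}\label{s symmetry}

\subsection{Determinantal constructions}

We use Klein's quartic, perturbed in characteristic $7$:
\[
\kappa:=x^3y+y^3z+z^3x+\e_7x^2yz.
\]

\begin{lem}\label{l Klein}
The following curves are smooth over $\F_p$.
\begin{enumerate}
\item The plane quartic $\kappa=0$.
\item The curve $h:=u+v+\e_3uv-u^2v^2=0$ of bidegree $(2,2)$ in $\P^1\times\P^1$.
\item The plane quartic $q_0q_1=z^4$, where $(q_0,q_1)=(xy,x^2-y^2)$ if $p\neq2$ and $(q_0,q_1)=(x^2+yz,y^2+xz)$ if $p=2$.
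\end{enumerate}
\end{lem}

\begin{proof}
(1) The curve meets $xyz=0$ only in the coordinate points, where it is smooth.
If $p\neq7$, then $x\partial_x=z\partial_z=0$ gives $z^3x=-3x^3y$ and $y^3z=9x^3y$, so $\kappa=7x^3y$.
If $p=7$, then $(x\partial_x+4y\partial_y+2z\partial_z)\kappa=x^2yz$. So there is no singular point with $xyz\neq0$.

(2) The points at infinity are $(\infty,0)$ and $(0,\infty)$, and they are smooth.
At an affine singular point, $u\partial_u-v\partial_v$ gives $u=v$, and $\partial_u$ gives $2u^3=1+\e_3u$.
Then $u\neq0$ and $2h=u(3+\e_3u)\neq0$.

(3) This is clear for odd $p$. For $p=2$ we have $\partial_x=zq_0$ and $\partial_z=x^3+y^3$.
At a singular point, $\partial_x$ and the equation give $z=0$. Then $x^2y^2=x^3+y^3=0$, which is absurd.
\end{proof}

\begin{prop}\label{p det}
Nos.\ 2-12, 3-3, 3-7, 3-9, 3-17, 4-1 and 4-2 have soluble models.
\end{prop}

\begin{proof}
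Let $M$ be a square matrix of forms such that $\det M=0$ is a smooth divisor. Then at no point are there non-zero vectors $a,b$ with
\begin{equation}\label{e det}
Mb=0,\qquad a^tM=0,\qquad a^t(dM)b=0.
\end{equation}
Indeed, $\adj M$ would be a multiple of $ba^t$, and so $d\det M=\tr(\adj M\cdot dM)=0$.

\underline{3-17, 3-3, 4-1}: Take the divisor $a^tMb=0$ in $\P^1_a\times\P^1_b\times\P^2$ or in $\P^1_a\times\P^1_b\times(\P^1)^2$, where $M$ is, respectively,
\[
\begin{pmatrix}x&y\\y&z\end{pmatrix},\qquad
\begin{pmatrix}q_0&z^2\\z^2&q_1\end{pmatrix},\qquad
\begin{pmatrix}1&uv\\uv&u+v+\e_3uv\end{pmatrix}.
\]
A singular point would satisfy \eqref{e det}, so these divisors are smooth by Lemma \ref{l Klein}.
They are symmetric in $a$ and $b$. In affine coordinates the last equation is $1+\sigma_3+\e_3\sigma_4=0$,
where the $\sigma_i$ are the elementary symmetric polynomials in four variables. So it is $S_4$-invariant.

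\underline{2-12, 3-7}: Consider the nets of bilinear forms
\[
\begin{pmatrix}x&0&0&y\\0&y&0&z\\0&0&z&x\\y&z&x&-\e_7x\end{pmatrix},\qquad
\begin{pmatrix}0&y&x\\y'&x&0\\x&0&z\end{pmatrix}\quad\text{with } y+y'+\e x+z=0.
\]
Their determinants are $-\kappa$ and the cubic \eqref{e elliptic}, where we take $\e=\e_3$.
A singular point of the base locus of either net would give a solution of \eqref{e det}.
So the base loci are a smooth threefold in $\P^3\times\P^3$ and a smooth curve in $\P^2\times\P^2$.
Both nets are stable under transposition. The threefold is of No.\ 2-12.
The member $x=1$, $y=y'=0$ of the second net is symmetric and invertible. Blowing up this divisor along the curve gives 3-7 by (A), with parameter $\e$.

\underline{3-9, 4-2}: Apply Lemma \ref{l criteria}(C) to the curve $F=0$, where $(T,L,F)$ is $(\P^2,\MO(2),\kappa)$ or $(\P^1\times\P^1,\MO(1,1),h)$.
Let $(s:t)$ be fibre coordinates such that the centre is $s=F=0$.
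Then $(\alpha:\beta:\gamma)=(s^2:Ft^2:st)$ identifies the blowup with the conic bundle $\alpha\beta=F\gamma^2$.
Exchanging $\alpha$ and $\beta$ exchanges the two sections contained in $\gamma=0$.
These are disjoint with normal bundle $L^{-1}$, so their classes differ.
For 4-2, the symmetry of $h$ gives a second involution, which commutes with the first and exchanges the rulings of $T$.
\end{proof}

\subsection{2-6, 2-21 and 3-1}

\begin{prop}\label{p three}
Nos.\ 2-6, 2-21 and 3-1 have soluble models.
\end{prop}

\begin{proof}
\underline{2-6}: We need a smooth divisor of bidegree $(2,2)$ in $\P^2\times\P^2$ with a symmetric equation.
For odd $p$, let $f$ be an irreducible cubic and let $x,y\in A_f$.
No $\theta_i+\theta_j$ is zero, because the Galois group has odd order. Take $\sum_{i,j}x_i^2y_j^2/(\theta_i+\theta_j)=0$, which is defined over $\F_p$.
At a singular point, let $I$ and $J$ be the supports of $x$ and $y$, say with $|I|\geq|J|$.
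Then $\sum_{j\in J}y_j^2/(\theta_i+\theta_j)=0$ for all $i\in I$. This is impossible, as all minors of a Cauchy matrix are non-zero.

For $p=2$, take
\[
G(x,y)+G(y,x)+(x_0y_0+x_2y_2)^2=0,\qquad G(x,y):=x_2\bigl(x_0(y_0+y_1)^2+x_1y_1^2\bigr).
\]
At a singular point with $x_2\neq0$, the derivatives $\partial_{x_0},\partial_{x_1}$ give $y=(0:0:1)$.
By symmetry $x=(0:0:1)$, and this is not a solution.
So $x_2=y_2=0$, and by the equation we may assume $x_0=0$. Then $\partial_{x_2}$ gives $y_1=0$, and $\partial_{y_2}=y_0x_1^2\neq0$.

\underline{3-1}: We need a smooth double cover $w^2+aw+b=0$ of $(\P^1)^3$, with $a$ and $b$ symmetric of tridegrees $(1,1,1)$ and $(2,2,2)$.
For odd $p$, take $w^2=G(x^2,y^2,z^2)$, where $G(u_1,u_2,u_3)=1+\sigma_1-\sigma_2-\sigma_3$.
Let $i^2=-1$ and $v_j:=(1+iu_j)/(1-iu_j)$.
Then $G=0$ becomes $v_1v_2v_3=-i$, and the divisors $u_j=0,\infty$ become $v_j=\pm1$.
So $G=0$ is smooth and transversal to all intersections of these divisors. Hence its preimage under the squaring map, which is the branch surface, is smooth.

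For $p=2$, take
\[
w^2+x_0y_0z_0w+x_0x_1(y_0z_0+y_1z_1)^2+y_0y_1(x_0z_0+x_1z_1)^2+z_0z_1(x_0y_0+x_1y_1)^2=0.
\]
At a singular point we may assume $x_0=0$, by $\partial_w$. The derivatives in $y$ give $z_1=0$, and those in $z$ give $y_1=0$.
Then $w=0$, and $\partial_{x_0}=x_1y_0^2z_0^2\neq0$.

\underline{2-21}: On the $\P^5_\Z$ of symmetric matrices
\[
A=\begin{pmatrix}a&b&c\\b&d&e\\c&e&f\end{pmatrix},
\]
put $l(A):=a+b+e$ and $Y:=\{l(A)=l(\adj A)=0\}$.
Eliminating $a$, we find that $Y$ is the quadric $f(d-b)+bc+ce+be=0$, which is smooth over $\Z$.
The entries of $\adj A$ generate the ideal of the Veronese surface.
On $Y$ they cut out the image $C$ of the smooth conic $v_0^2+v_0v_1+v_1v_2=0$, which is a rational normal quartic.
So $\Bl_CY$ is Fano by (A), and it is the closure of the graph of $\adj$.
The function $\det A$ is not identically zero on $Y$, as we see by taking $b=c=f=0$ and $e=1$.
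Since $\adj(\adj A)=(\det A)A$, the map $\adj$ is a birational involution of $Y$.
Thus exchanging the factors of $Y\times Y$ preserves $\Bl_CY$. It exchanges the classes $H$ and $2H-E$.
\end{proof}

\subsection{3-13}

Here we let the group act on the parameters as well.

\begin{prop}\label{p 3-13}
No.\ 3-13 has a soluble model.
\end{prop}

\begin{proof}
Let $\A^{27}$ parametrise $3\times3$ matrices $B_{ij}=B_{ji}^t$ for $i\neq j$ in $\{1,2,3\}$.
Let $X\subset(\P^2)^3$ be defined by the three equations $x_i^tB_{ij}x_j=0$. The group $S_3$ permutes the indices.

Suppose that the $B_{ij}$ are invertible, and put $B:=(B_{31}^t)^{-1}B_{12}(B_{23}^t)^{-1}$.
We claim that $X$ is smooth if the conic $x^tBx=0$ is smooth.
In suitable coordinates, the equations of $X$ are $x^tBy=y^tz=z^tx=0$. A singular point gives $(\alpha,\beta,\gamma)\neq0$ with
\[
\alpha By+\gamma z=\alpha B^tx+\beta z=\beta y+\gamma x=0.
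\]
Then $\alpha\beta\gamma\neq0$, and we may rescale so that $y=x$ and $\beta=-\gamma$.
Hence $(B+B^t)x=0$ and $x^tBx=0$, which proves the claim.

For each $q$, and for $g\in S_3$ up to conjugacy, we need such matrices with $\Fr_q(B_{ij})=B_{g(i)g(j)}$.
For odd $q$, take all $B_{ij}$ to be the identity. Let $q$ be even.
For $g=(12)$, take $B_{23}=B_{31}=1$ and $B_{12}=\left(\begin{smallmatrix}0&c\\c^q&0\end{smallmatrix}\right)\oplus(1)$ with $c\in\F_{q^2}\setminus\F_q$.
Otherwise, let $B_{12},B_{23},B_{31}$ be $\left(\begin{smallmatrix}1&c_i\\0&1\end{smallmatrix}\right)\oplus(1)$ for $i=1,2,3$.
Multiplying out, the conic is smooth if and only if $c_1+c_2+c_3+c_1c_2c_3\neq0$.
For $g=1$, take $(c_i)=(1,0,0)$.
For $g=(123)$, take $c_1=c_2=c_3\in\F_q\setminus\F_2$ if $q>2$, and $(c_i)=(c,c^2,c^4)$ with $c^3+c+1=0$ if $q=2$.
\end{proof}

\section{Prime Fano threefolds of genus at least six}\label{s prime}

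\subsection{Genus 6}

\begin{prop}\label{p g6}
No.\ 1-5 has a soluble model.
\end{prop}

\begin{proof}
We need a smooth double cover $w^2+aw+b=0$ of $V_5$, with $a$ linear and $b$ quadratic.

For $p=2$, take $w^2+a_1w+a_0^2+a_5a_6=0$. At a singular point, $a_1=0$.
If $a_0=0$, then $a_2=a_3=a_4=0$ by \eqref{e V5}. Over this line the equation is the smooth conic $w^2+a_5a_6=0$, so the point is not singular.
If $a_0=1$, then we are in the plane $x=0$ of \eqref{e chart}, where $a_5a_6=y^4z+yz^3$.
Now $\partial_y$ and $\partial_z$ give $y=z=0$. Then $w=1$ and $\partial_x=1$. So the cover is smooth.

For odd $p$, it suffices to find a smooth anticanonical divisor on some threefold of No.\ 1-15 over $\F_p$.
On the quadric $S=\{z_{ij}=s_it_j\}\subset\P^3$, consider the smooth rational quartics
\[
\Gamma\colon s_0t_0^3=s_1t_1^3,\qquad\Gamma'\colon s_0^3t_0=s_1^3t_1.
\]
The quartic surface $T\colon z_{00}^4+z_{11}^4=z_{01}z_{10}(z_{01}^2+z_{10}^2)$ is smooth, and $T\cap S=\Gamma+\Gamma'$.
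By (B), $Y=\Bl_\Gamma\P^3$ is Fano, of No.\ 2-22.
Its other extremal contraction $\tau\colon Y\to Y'$ is defined over $\F_p$, and it is the blowup of a conic on a threefold of No.\ 1-15 \cite[Section 7]{FanoIV}.
The proper transform $\tilde S$ has degree $-1$ on the lines $s=\text{const}$, and degree $1$ on the other ruling and on the fibres of $Y\to\P^3$.
So $\tilde S$ is the exceptional divisor of $\tau$, and these lines are its fibres.
The proper transform $\tilde T\simeq T$ is anticanonical and meets $\tilde S$ in $\Gamma'$, which is a section of this ruling.
Hence $\tau|_{\tilde T}$ has fibres of length at most one, and is a closed immersion. Its image is the required divisor.
\end{proof}

\subsection{Lifting a singular point}

For $g=7,8,9,10$, let $\Sigma$ be, respectively, the spinor tenfold, $\Gr(2,6)$, the Lagrangian Grassmannian of a six-dimensional space,
and the adjoint variety of $G_2$, all split over $\Z$. Put $c:=\dim\Sigma_\Q-3=7,5,3,2$.
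The ample generator $\MO(1)$ is very ample, and the lattice $H:=H^0(\Sigma,\MO(1))$ commutes with base change.
Our parameter is a linear map $\Lambda\colon\Z^c\to H$, with zero scheme $X_\Lambda\subset\Sigma$.
If a fibre of $X_\Lambda$ is smooth of dimension three, then it is of No.\ 1-6, 1-7, 1-8 or 1-9, respectively.
Let $O$ be the ring of Witt vectors of $\ol\F_p$.

\begin{lem}\label{l lift}
Suppose that $X_\Lambda\otimes\F_p$ is not a smooth threefold.
Then there are a map $\Lambda'\colon O^c\to H\otimes O$ congruent to $\Lambda$ modulo $p$, a primitive vector $\tau\in O^c$ and a point $x\in X_{\Lambda'}(O)$
such that $h:=\Lambda'(\tau)$ vanishes to second order along $x$. Moreover, the following hold.
\begin{enumerate}
\item If $\Delta$ is an equation of the dual variety of $\Sigma_\Q$, assumed to be a hypersurface,
then $\Delta\circ\Lambda'$ and its first derivatives vanish at $\tau$.
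\item If $g=7$ and $\Lambda$ is injective modulo $p$, then the projectivised image of $\Lambda\otimes\F_p$
is not transversal to the dual spinor variety $\Sigma^-$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Jacobian criterion, there are $\bar x\in X_\Lambda(\ol\F_p)$ and $\bar\tau\neq0$ such that $\Lambda(\bar\tau)$ vanishes to second order at $\bar x$.
Lift $\bar x$ to $x\in\Sigma(O)$, and lift $\bar\tau$ to the first vector $\tau$ of a basis of $O^c$.
By very ampleness, $H\otimes O$ surjects onto the free module of first-order jets along $x$.
So we can change the images of the basis vectors by elements of $pH\otimes O$ in such a way that the first has zero jet and the others vanish at $x$.
This defines $\Lambda'$.

In characteristic zero, the biduality theorem says that the conormal variety of $\Sigma$ is the closure of the conormal bundle of the smooth locus of its dual.
Hence in (1), $d\Delta_h$ is a multiple of evaluation at $x$, which kills the image of $\Lambda'$.
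For $g=7$, the lattice $H$ is a half-spin representation, and the dual of $\Sigma_\Q$ is the generic fibre of the smooth $\Z$-scheme $\Sigma^-$ of pure spinors in $H$ \cite{Muk95}.
The hyperplane given by $x$ contains both the tangent space of $\Sigma^-$ at $h$ and the image of $\Lambda'$.
So transversality fails at $h$ in characteristic zero, and therefore also at its reduction.
\end{proof}

\subsection{Genus 8 and 9}

\begin{prop}\label{p g89}
Nos.\ 1-7 and 1-8 have soluble models.
\end{prop}

\begin{proof}
By Lemma \ref{l lift}(1), it suffices to find an equation $\Delta$ of the dual variety which is integral on $H$,
and a map $\Lambda$ such that $\Delta\circ\Lambda=0$ is a smooth hypersurface modulo $p$.

\underline{$g=8$}: Here $H=\bigwedge^2\Z^6$ and $\Delta$ is the Pfaffian. Index a basis by $\Z/5\cup\{\infty\}$. The form
\[
\sum_{i\in\Z/5}(r_i\,e_{2i}\wedge e_{2i+1}+s_i\,e_{2i+4}\wedge e_\infty)
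\]
has Pfaffian $\sum s_ir_ir_{i+1}$. Taking $s_0=r_0+\e_{11}r_1$ and $s_i=r_i$ for $i\neq0$, we get Klein's cubic, perturbed in characteristic $11$:
\[
F=\sum r_i^2r_{i+1}+\e_{11}r_0r_1^2.
\]
Consider a singular point. If $p\neq11$, then the monomials $m_i=r_i^2r_{i+1}$ satisfy $m_{i-1}=-2m_i$, so $F=11m_4$.
Thus some $r_i$ vanishes, and by symmetry we may assume $r_0=0$.
If $p=11$, then $\sum_{i=0}^4(-2)^ir_i\partial_{r_i}F=-3r_0r_1^2$, and $\partial_{r_1}F=r_0^2$ where $r_1=0$. So again $r_0=0$.
Now $\partial_{r_4},\partial_{r_3},\partial_{r_2},\partial_{r_0}$ give $r_3=r_2=r_1=r_4=0$ in turn, which is absurd.

\underline{$g=9$}: On the chart of symmetric $3\times3$ matrices $A$, an element of $H$ has the form
\[
\alpha+\tr(LA)+\tr(M\adj A)+\beta\det A.
\]
Here $\alpha,\beta\in\Z$, and $L'=2L$ and $M'=2M$ are integral symmetric matrices with even diagonal.
The dual variety is the invariant quartic (see \cite{IR05})
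\[
\Delta=(\alpha\beta-\tr LM)^2+4\alpha\det M+4\beta\det L-4\tr(\adj L\adj M).
\]
Let us check that $\Delta$ has integral coefficients. The polynomials $2\tr LM$, $4\det L$ and $4\det M$ are integral.
The remaining part of $\Delta$ is one quarter of $(2\tr LM)^2-\tr(\adj L'\adj M')$, and both of these terms are congruent to $(\sum_{i<j}L'_{ij}M'_{ij})^2$ modulo $4$.
Now take
\[
\alpha=\e_7x,\qquad\beta=0,\qquad L=\begin{pmatrix}x&0&0\\0&y&0\\0&0&z\end{pmatrix},\qquad 2M=\begin{pmatrix}0&x&z\\x&0&y\\z&y&0\end{pmatrix}.
\]
Then $\Delta\circ\Lambda=\kappa$, which is smooth by Lemma \ref{l Klein}.
\end{proof}

\subsection{Genus 10}

\begin{prop}\label{p g10}
No.\ 1-9 has a soluble model.
\end{prop}

\begin{proof}
\setcounter{step}{0}
Let $\g\supset\ft$ be the Chevalley lattice of $G_2$ and its Cartan subalgebra.
The lattice $\g$ is the Weyl module of the highest root, so $H=\g^\vee$.
The dual variety of $\Sigma_\Q$ is defined by the invariant sextic $\Delta$ whose restriction to $\ft^\vee$ is $\delta^2$,
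where $\delta$ is the product of the coroots $\alpha^\vee$ of the three positive long roots $\alpha$ \cite{Tev05}.

\begin{step}\label{s1 g10}
We have $\Delta=C^2+4D$ for integral forms $C$ and $D$ on $H$ of degrees $3$ and $6$.
\end{step}

The action map $G_2\times\ft^\vee\to\g^\vee$ is smooth at $(1,h)$ if $h$ is non-zero on all coroots.
Such an $h$ exists in every characteristic $\ell$, because the coroots are primitive in $\ft$.
So the local rings at the generic points of the two fibres over $\ell$ form an extension of discrete valuation rings
with uniformiser $\ell$ and separable residue extension.
In the larger ring, $\Delta=\delta^2$ is a unit. As $\ell$ is arbitrary, $\Delta$ is integral.
For $\ell=2$, separability shows that $\Delta$ is a square modulo $2$, say $\Delta\equiv C^2$.
Then $\delta\equiv C\bmod2$ in the larger ring, and so $\Delta\equiv C^2\bmod4$.

\begin{step}\label{s2 g10}
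For $\lambda=\pm1$, there is $\Lambda\colon\Z^2\to H$ with $\Delta\circ\Lambda=-27s^4t^2+4\lambda s^6+4st^5$.
\end{step}

Write $\g=\mathfrak{sl}_3\oplus\Z^3\oplus(\Z^3)^\vee$, the last two summands being spanned by short root vectors.
Identify $\g_\Q$ with its dual by the invariant form which restricts to the trace form on $\mathfrak{sl}_3$.
Opposite short root vectors pair to $\pm3$, so $H$ contains $(M,v/3,0)$ for all $M\in\mathfrak{sl}_3(\Z)$ and $v\in\Z^3$.

In the seven-dimensional representation, an element of $\g_\Q$ has eigenvalues $0,\pm\mu_1,\pm\mu_2,\pm\mu_3$ with $\sum\mu_i=0$.
Its characteristic polynomial has the form $T((T^3-PT)^2-R)$, and $\Delta=\prod_{i<j}(\mu_i-\mu_j)^2=4P^3-27R$.
With suitable signs for the Chevalley basis, $(M,v,0)$ acts on $\Q^3\oplus\Q\oplus\Q^3$ by
\[
(a,z,b)\longmapsto(Ma+2zv,\ v^tb,\ v\times a-M^tb).
\]
Taking the Schur complement, its characteristic polynomial is
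\[
T\det(T-M)\det(T+M)-2\det\bigl(\adj(T+M)v,\ v,\ \adj(T-M)v\bigr).
\]
Since $\adj(T\mp M)$ is $M^2\pm TM$ plus a scalar matrix, the last determinant is $2T\det(v,Mv,M^2v)$.
So $P$ is independent of $v$, and $R=(\det M)^2+4\det(v,Mv,M^2v)$. Therefore
\[
\Delta(M,-v/3,0)=\disc(M)+4\det(v,Mv,M^2v),
\]
where $\disc(M)$ is the discriminant of the characteristic polynomial of $M$.
Take $Me_1=se_2$, $Me_2=se_3$, $Me_3=te_1$ and $v=\lambda se_1+te_3$.
Then $\disc(M)=-27s^4t^2$ and $\det(v,Mv,M^2v)=\lambda s^6+st^5$.

\begin{step}
For at least one value of $\lambda$, the scheme $X_\Lambda\otimes\F_p$ is a smooth threefold.
\end{step}

Let $p$ be odd. By Lemma \ref{l lift}(1), it suffices that $4t^5-27t^2+4\lambda$ be separable modulo $p$.
Its derivative is $2t(10t^3-27)$, so this is clear for $p=3,5$.
For $p\geq7$, a multiple root satisfies $t^3=27/10$ and $t^2=20\lambda/81$.
The resulting equality $(27/10)^2=(20\lambda/81)^3$ cannot hold for both signs of $\lambda$.

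Let $p=2$, suppose that the assertion fails, and take $\Lambda'$ and $\tau$ as in Lemma \ref{l lift}.
We have $4(y^2+Cy-D)=(2y+C)^2-\Delta$.
So the curve $y^2+(C\circ\Lambda')y=D\circ\Lambda'$ in $\P(1,1,3)$ is singular at the point over $\tau$ with $2y=-C(\Lambda'(\tau))$.
This $y$ is integral over $O$, and hence the reduction of the curve is singular.
The reduction depends only on $\Lambda$. By Step \ref{s2 g10}, we have $C\circ\Lambda\equiv s^2t\bmod2$, and after a translation of $y$ the reduction is
\[
y^2+s^2ty=s^6+s^4t^2+st^5.
\]
A singular point has $st=0$. At $(s,t)=(1,0)$ we get $\partial_t=y=1$, and at $(0,1)$ we get $\partial_s=1$. This is a contradiction.
\end{proof}

\subsection{Genus 7}

\begin{lem}\label{l curve}
For every $p$, there is a smooth projective geometrically connected curve $C$ of genus $7$ over $\F_p$ whose gonality over $\ol\F_p$ is at least $5$.
\end{lem}

\begin{proof}
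\setcounter{step}{0}

\begin{step}\label{s1 g7}
There is a curve $C$ of genus $7$ over $\F_p$ with a geometric automorphism $\sigma$ of order $7$, such that $\sigma$ has a fixed point
and preserves no base point free pencil of degree $d\leq4$.
\end{step}

If such a pencil were preserved, then $\sigma$ would act on its base $\P^1$ with order $7$, since $7\nmid d$.
The fibre over a fixed point of $\P^1$ would consist of fixed points of $\sigma$, since $d<7$.

Let $p\neq7$. The curve $E\colon y^2+(1-b)xy-by=x^3-bx^2$ has discriminant $b^5(b^2-11b-1)$, which is non-zero for $b=1+\e_{11}$.
The point $P=(0,0)$ has order $5$. Take a function $f$ with divisor $5P-5O$, and let $C\to E$ be given by $z^7=f$.
This cover is totally ramified over $P$ and $O$ and unramified elsewhere, so $C$ has genus $7$. Let $\sigma$ generate its Galois group over $\ol\F_p$.
An automorphism of $\P^1$ of order $7$ has two fixed points.
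So an invariant pencil would contain $d$ times each of the two ramification points. Pushing forward gives $dP\sim dO$, which is false.

Let $p=7$. On $E\colon y^2=x^3+x$, put $t=x/y$. Then $t^2x$ and $t^3y$ lie in $1+t^4\F_7[[t^4]]$.
So there is $b\in\F_7$ such that $f:=x^2y+by$ has polar part $t^{-7}$ at $O$.
Let $C\to E$ be given by $z^7-z=f$, with $\sigma(z)=z+1$.
Replacing $z$ by $z-t^{-1}$ near $O$ reduces the pole order to one. Hence $2g(C)-2=6\cdot2$, and $C$ has genus $7$.
An invariant pencil would be given by a function $\psi$ with $\sigma\psi=\psi+1$, whose only pole is the point over $O$, of order $d$.
Then $\psi^7-\psi$ is a function on $E$ with polar divisor $dO$, and it defines the same cover.
Thus $12=6(d+1)$. So $d=1$, which is absurd.

\begin{step}
The curve of Step \ref{s1 g7} has gonality at least $5$.
\end{step}

Suppose that the gonality is $d\leq4$. Let $\Omega$ be the set of divisor classes of degree $d$ with $h^0\geq2$.
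Each of them is a base point free pencil. As $\sigma$ acts freely on $\Omega$, we have $|\Omega|\geq7$.

Distinct $A_1,A_2\in\Omega$ define a map to $\P^1\times\P^1$, of some degree $e<d$ onto a curve of bidegree $(d/e,d/e)$.
If $d\leq3$, then $e=1$ and $g(C)\leq4$. So $d=4$.
If $e=2$, then $C$ is a double cover of a curve of genus one.
This cover is unique by the Castelnuovo--Severi inequality. So $\sigma$ induces an automorphism of order $7$ with a fixed point on that curve, which is impossible.
Hence $e=1$.

By the base point free pencil trick, $H^0(A_1)\otimes H^0(A_2)$ injects into $H^0(A_1+A_2)$.
Riemann--Roch now shows that $B:=K_C-A_1-A_2$ lies in $\Omega$, and then that $h^0(A_1+A_2)=4$.
So $|A_1+A_2|$ maps $C$ birationally onto a curve of degree $8$ on a smooth quadric in $\P^3$, whose rulings induce $A_1$ and $A_2$.
Choose $A_3\in\Omega\setminus\{A_1,A_2,B\}$. The same argument gives $A_4:=K_C-A_3-B\in\Omega$, and we have $A_3+A_4=A_1+A_2$.
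The products $z_{ij}$ of bases of $H^0(A_3)$ and $H^0(A_4)$ are linear forms on $\P^3$, and $z_{00}z_{11}-z_{01}z_{10}$ vanishes on the curve.
This quadric is non-zero, because $z_{00}$ is proportional to neither $z_{01}$ nor $z_{10}$.
A non-degenerate curve of degree $8$ lies on at most one quadric. So $A_3$ is induced by one of the two rulings, contrary to its choice.
\end{proof}

\begin{prop}\label{p g7}
No.\ 1-6 has a soluble model.
\end{prop}

\begin{proof}
Take $C$ as in Lemma \ref{l curve}. We apply Mukai's theorem \cite{Muk95}, which holds in every characteristic (see also \cite[Section 7]{Ked22}).
It says that the ten-dimensional space of quadrics containing the canonical model of a curve of genus $7$ without $g^1_4$
determines a non-degenerate quadratic form, canonical up to a scalar,
and that the curve embeds canonically in one component of the associated orthogonal Grassmannian as a transversal linear section by a $\P^6$.
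As the construction is canonical, the form and this component are defined over $\F_p$. Over a finite field, this forces the form to be split.
Thus there is a $\P^6$ over $\F_p$ which is transversal to $\Sigma^-$.
Choose $\Lambda$ whose reduction spans it, and apply Lemma \ref{l lift}(2).
\end{proof}

\section{Proofs of the main theorems}\label{s proof}

\subsection{$\rho\leq6$}

\begin{thm}\label{t models}
Every number of Picard rank at most $6$ has a soluble model.
\end{thm}

\begin{proof}
For No.\ 1-10, use the family over $\Z$ of \cite[Theorem 5.23]{IKTT12}.
Proposition \ref{p constant} treats $51$ numbers. The other $49$ are covered as follows.
\begin{itemize}
\item 1-1, 1-2, 1-11, 1-12, 1-13, 2-1, 2-3, 2-5, 2-11: Proposition \ref{p hypersurface}.
\item 1-3, 2-4, 2-15: Proposition \ref{p cubics}.
\item 1-4, 1-14, 2-7, 2-9, 2-10, 2-16: Proposition \ref{p quadrics}.
\item 1-5, 1-6, 1-7, 1-8, 1-9: Propositions \ref{p g6}, \ref{p g7}, \ref{p g89} and \ref{p g10}.
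\item 2-2, 2-8, 2-18, 3-2, 3-4: Proposition \ref{p conic}.
\item 2-6, 2-21, 3-1: Proposition \ref{p three}.
\item 2-12, 3-3, 3-7, 3-9, 3-17, 4-1, 4-2: Proposition \ref{p det}.
\item 2-13, 2-14, 2-17, 2-19, 2-23, 2-25, 2-28, 3-6, 3-11, 3-14: Proposition \ref{p curves}.
\item 3-13: Proposition \ref{p 3-13}. \qedhere
\end{itemize}
\end{proof}

\subsection{$\rho\geq7$}

Here we only recall the classical construction of del Pezzo surfaces from points on a cuspidal cubic (cf.\ \cite{CvGL09}).

\begin{lem}\label{l dP}
Nos.\ 7-1, \dots, 10-1 have models which are soluble over $\F_q$ for $q\geq120$.
\end{lem}

\begin{proof}
Write the Picard lattice of a del Pezzo surface of degree one as $\bigoplus_{i=0}^8\Z e_i=\Z K\oplus E_8$.
Let $V\subset\operatorname{Hom}(E_8,\mathbb G_a)=\A^8_\Z$ be the complement of the $120$ root hyperplanes. It surjects onto $\Spec\Z$, as roots are primitive.
Let $D$ be the cuspidal cubic over $\Z$ with a smooth point $o$, so that $\Pic^0D=\mathbb G_a$.
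Extend $\psi\in V$ to the whole lattice by $\psi(-K)=\MO_D(o)$.
Embed $D$ in a plane by $\psi(e_0)$, and let $S_\psi$ be the blowup at the eight distinct smooth points with classes $\psi(e_1),\dots,\psi(e_8)$.
Then $D$ is an irreducible anticanonical curve on $S_\psi$, and restriction to $D$ is $\psi$.
So $-K$ is nef and big. It is ample, since a $(-2)$-curve would be a root killed by $\psi$.

For $g$ in the Weyl group, the classes $ge_1,\dots,ge_8$ are again those of disjoint exceptional curves.
Contracting them identifies $S_\psi$ with $S_{\psi\circ g}$, in the family over $V$.
This isomorphism is the only one which induces $g$ on the lattice and the identity on $D$. So these isomorphisms form an action.
Now contract $e_i$ for $i>\rho-2$, restrict to the subgroup fixing these classes, and multiply by $\P^1$. This gives the models.

For a given $g$, the solutions of $\Fr_q(v)=gv$ form an $\F_q$-structure on $\ol\F_q^{\,8}$.
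Each root hyperplane meets it in a proper subspace, and at most $q$ proper subspaces cannot cover it.
\end{proof}

\subsection{Conclusion}

By Theorem \ref{t models}, Lemma \ref{l dP} and Proposition \ref{p criterion}, we have $W_N\simeq G_N$ for all $N$.

\begin{proof}[Proof of Theorem \ref{intro ring}]
Apply Proposition \ref{p criterion} to the models of Theorem \ref{t models} and Lemma \ref{l dP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro main}]
The number is constant in connected families. So, by Proposition \ref{p UN}, it remains to find a Fano threefold of each number over each prime field.
Theorem \ref{intro ring} provides one unless $\rho\geq7$ and the field is $\F_p$.
In that case, take the product of $\P^1$ with a del Pezzo surface from Proposition \ref{p hypersurface}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro type}]
Assertion (1) and the last sentence of (2) are the case $R=k$ of Theorem \ref{intro ring}.
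Let $\rho\geq7$. If $S$ is a del Pezzo surface with action $\varphi$, then $\P^1\times S$ has type $\varphi$.
Conversely, let $X$ have type $\varphi$. Its unique geometric extremal contraction of fibre type descends to a morphism $X\to S$ over $k$,
and $S$ is a del Pezzo surface of degree $11-\rho$ with action $\varphi$. This proves (2).

For (3), let $\tilde U\to U_N$ be the torsor of markings.
Choose a field $K\supset\ol k$ with a surjection $\Gal_K\to W_N$, for instance the field of invariant rational functions on the regular representation.
By Theorem \ref{intro ring}, this surjection is the type of a Fano threefold over $K$, which gives a $K$-point of $U_N\otimes\ol k$.
Hence $\pi_1(U_N\otimes\ol k)\to W_N$ is surjective, and $\tilde U\otimes\ol k$ is connected.
So the twist of $\tilde U\otimes k$ by $\varphi$ is smooth, quasi-projective and geometrically integral.
Its $k$-points are the points of $U_N(k)$ together with a marking under which $\Gal_k$ acts by $\varphi$.
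The pullback of $\cX_N$ to this twist is the required family.
\end{proof}

\end{document}
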